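# Scattering lengths of Nambu-Goldstone bosons on $D$ mesons at fourth order: exact recoil and low-energy theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the threshold amplitudes of all eleven $D\phi$ channels through $\mathcal O(p^4)$ in covariant SU(3) chiral perturbation theory, with explicit $D^*$ mesons and physical mass splittings. The loop diagrams, including the boxes, are reduced to elementary functions without expanding the heavy propagators. At fixed masses the amplitudes obey exactly three relations free of unknown constants, and $\mathcal O(p^4)$ is the last order at which these exist. One of them fixes ${\rm Re}[a(D^+K^-)-a(D^+K^+)]$, to which $D^*$ recoil adds about 40%. The relations are extended to $D^*$ targets.

## I. Introduction

The discovery of the $D_{s0}^*(2317)$ [1] drew attention to the forces between charmed mesons and Nambu-Goldstone bosons ($\phi$). These forces are strong enough to generate the state in unitarized chiral approaches [2]. Their simplest measure, the $s$-wave scattering length, is now studied both on the lattice [3] and through femtoscopy [4].

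In chiral perturbation theory ($\chi$PT), the scattering lengths were computed at second order in Ref. [5] and at third order, for static mesons, in Ref. [6]. Geng, Kaiser, Martin-Camalich and Weise [7] repeated the third-order calculation covariantly and found large recoil corrections. They used degenerate heavy mesons in the loops, omitted the third-order counterterms and did not obtain the boxes analytically. The covariant third order was completed in Refs. [8, 9].

Two groups have since worked at fourth order. Huang, Lin and Zhu [10] gave threshold amplitudes without recoil and without $D^*$ mesons. Lutz et al. [11] and Isken et al. [12] treated general kinematics, the latter including the $D^*$ diagrams. Their results are sums of scalar bubble, triangle and box functions whose coefficients are chirally expanded. To our knowledge, neither a closed fourth-order formula with unexpanded recoil nor a parameter-free prediction at this order has been given.

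The purpose of this work is to provide both. At threshold the external boson acts as a spatially uniform background field, and in such a field most diagrams vanish or combine into derivatives of the $D$-meson self-energy. The resulting formula yields three low-energy theorems. They are SU(3) counterparts of the result of Bernard, Kaiser and Meißner [13] that the isovector $\pi N$ threshold amplitude has no fourth-order correction. Here the correction is nonzero, but it is fixed by observables.

Section II sets up the Lagrangians, the background-field calculation and the loop integrals. Section III gives the amplitudes, checks them and derives the theorems. Section IV is a summary.

## II. Theoretical framework

We work in the isospin limit and count boson masses, momenta and $\Delta=M_{D^*}-M_D$ as $\mathcal O(p)$. A boson of mass $m$ on a target of mass $M$ has scattering length $T/[8\pi(M+m)]$. Chiral orders refer to $T/M$.

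### A. Chiral Lagrangians

Let $u^2=\exp(i\sqrt2\,\phi/f_0)$ and $\phi=\sum_R\phi_R\lambda_R$, with $\langle\lambda_R^\dagger\lambda_S\rangle=\delta_{RS}$. Pions and kaons of definite charge other than $\pi^0$ correspond to matrix units $E_{ij}$, for example $\lambda_{\pi^+}=E_{12}$ and $\lambda_{K^+}=E_{13}$. The remaining two matrices are $\lambda_{\pi^0}={\rm diag}(1,-1,0)/\sqrt2$ and $\lambda_\eta={\rm diag}(1,1,-2)/\sqrt6$. We write $X_a$ or $X^a$ for the diagonal entries of a diagonal matrix $X$. The building blocks are

$$u_\mu=i(u^\dagger\partial_\mu u-u\partial_\mu u^\dagger),\qquad \Gamma_\mu=\tfrac12(u^\dagger\partial_\mu u+u\partial_\mu u^\dagger),\qquad \chi_\pm=u^\dagger\chi u^\dagger\pm u\chi u,$$

and the mesonic Lagrangian is that of Ref. [14].

The triplets $\psi$ and $V_\mu$ annihilate $\bar D$ and $\bar D^*$ mesons, and charge conjugation gives $T(D\phi)=T(\bar D\bar\phi)$. With $\nabla=\partial+\Gamma$,

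$$\mathcal L^{(1)}=\nabla_\mu\psi^\dagger\nabla^\mu\psi-M_0^2\psi^\dagger\psi-\tfrac12F^\dagger_{\mu\nu}F^{\mu\nu}+M_0^{*2}V^\dagger_\mu V^\mu+\mathcal L_\epsilon ,\tag{1}$$

$$F_{\mu\nu}=\nabla_\mu V_\nu-\nabla_\nu V_\mu+iG\,S_{\mu\nu},\qquad S_{\mu\nu}=u_\mu\nabla_\nu\psi-u_\nu\nabla_\mu\psi .\tag{2}$$

Here $\mathcal L_\epsilon$ is the $D^*D^*\phi$ term, which contains an $\epsilon$ tensor.

Since $\nabla_\mu u_\nu=\nabla_\nu u_\mu$, the field $V'_\mu=V_\mu-iGu_\mu\psi$ turns Eq. (1) into a Proca Lagrangian. It has the coupling $g=GM_0^{*2}$ of Ref. [7] and the extra contact term $G^2M_0^{*2}\psi^\dagger u\cdot u\,\psi$. The two forms therefore differ only by a shift of second-order constants. Our form gives the same $D^*$ exchange as the tensor fields of Ref. [11]. We define $\hat g_c=GM_c^*$, where $c$ is the light flavor. The $D^*$ width gives $\hat g\simeq0.586$ [7].

At second order we use [8]

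$$\mathcal L^{(2)}=\psi^\dagger\big(-h_0\langle\chi_+\rangle-h_1\chi_++h_2\langle u\cdot u\rangle-h_3\,u\cdot u\big)\psi+\nabla_\mu\psi^\dagger\big(h_4\langle u^\mu u^\nu\rangle-h_5\{u^\mu,u^\nu\}\big)\nabla_\nu\psi .\tag{3}$$

The $D^*$ has the same terms with constants $\tilde h_i$. Its other second-order terms either contain an $\epsilon$ tensor or contract $V_\mu$ with $u^\mu$. Second-order $D^*D\phi$ couplings can be absorbed in $G$ and the contact terms [9].

The higher orders enter only as threshold contact terms. Let the external boson have matrix $\lambda$, let the target have flavor $a$, and put $N=\{\lambda,\lambda^\dagger\}$. The three third-order operators [8] are commutators, and at threshold all are proportional to $m^3[\lambda,\lambda^\dagger]_a$. They give a single constant $\kappa$.

Fourth-order contact terms are even in the boson energy. By Bose symmetry they are therefore invariant under $\lambda\leftrightarrow\lambda^\dagger$. For $\lambda=E_{ij}$ each contains a factor $m^2$, which comes from $u_\mu$ or from the expansion of $\chi_\pm$. The remaining factor is linear in $\chi_1,\chi_2,\chi_3$. Flavor symmetry then allows three constants if $a\in\{i,j\}$ and two otherwise.

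For the $\eta$ one has $\chi\lambda=m^2\lambda+\langle\chi\lambda\rangle/3$, with $\langle\chi\lambda\rangle\propto\Delta_{K\pi}=m_K^2-m_\pi^2$. The terms containing this trace add three more constants. With $n_a=(1,1,-2)$,

$$f_\phi^2T_c^{(4)}=m^2\big[e_1m^2+e_2\langle\chi\rangle+e_3\chi_a+N_a(e_4m^2+e_5\langle\chi\rangle)\big]+\delta_{\phi\eta}\Delta_{K\pi}\big[e_6m^2n_a+\Delta_{K\pi}(e_7+e_8n_a)\big].\tag{4}$$

### B. The threshold amplitude in a background field

At threshold $p=M_av$ and $q=\omega v$, with $v=(1,\mathbf 0)$ and $\omega=m$. The amplitude is the part of the effective $\psi_a^\dagger\psi_a$ vertex that is bilinear in $\lambda$ and $\lambda^\dagger$ in the background

$$\bar\phi=\lambda e^{-i\omega t}+\lambda^\dagger e^{i\omega t}.$$

We use the standard covariant fluctuation [14, 15], $u^2\to ue^{2Y}u$ with $Y=i\xi/(\sqrt2f_0)$. To second order in $\xi$,

$$\begin{aligned}
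\Gamma_\mu&\to\Gamma_\mu-\tfrac i2[u_\mu,Y]+\tfrac12[\nabla_\mu Y,Y],\\
u_\mu&\to u_\mu+2i\nabla_\mu Y+\tfrac12[[u_\mu,Y],Y],\\
\chi_+&\to\chi_+-\{Y,\chi_-\}+\tfrac12\{Y,\{Y,\chi_+\}\},
\end{aligned}\tag{5}$$

$$\mathcal L_\xi=\tfrac12\langle\nabla\xi\cdot\nabla\xi\rangle+\tfrac18\langle[u_\mu,\xi][u^\mu,\xi]\rangle-\tfrac14\langle\chi_+\xi^2\rangle .\tag{6}$$

The background values are

$$u_\mu=-\frac{\sqrt2}{f_0}\partial_\mu\bar\phi,\quad \chi_-=-\frac{i\sqrt2}{f_0}\{\bar\phi,\chi\},\quad \Gamma_\mu=\frac{i\omega v_\mu}{2f_0^2}[\lambda,\lambda^\dagger],\quad \chi_+=2\chi-\frac{2\mathcal K}{f_0^2}.\tag{7}$$

Here $\mathcal K=\frac12(\chi_i+\chi_j)N$ for $\lambda=E_{ij}$, and $\mathcal K=\chi N$ for the $\eta$.

Denote a loop over the boson $R$ by

$$\mathcal I_R[F]=\int\frac{d^dl}{(2\pi)^d}\frac{iF}{l^2-m_R^2+i0},\qquad I_R=\mathcal I_R[1],\qquad E=v\cdot l .$$

Averaging the double commutator in Eq. (5) multiplies $u_\mu$ by $1-c_\phi/4f_0^2$, where

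$$c_\pi=4I_\pi+2I_K,\qquad c_K=\tfrac32I_\pi+3I_K+\tfrac32I_\eta,\qquad c_\eta=6I_K .$$

The kinetic term of $\bar\phi$ acquires the factor $1-c_\phi/2f_0^2$. Together with the $L_4$ and $L_5$ terms, this factor is $f_\phi^2/f_0^2$ [14]. Boson wave-function renormalization therefore just replaces $f_0$ by $f_\phi$ in the tree graphs. In loops we write $f$, since the choice matters only at $\mathcal O(p^5)$.

Three facts now determine the one-loop amplitude.

**(i) The connection is a pure gauge.** By Eq. (7), $\Gamma_\mu$ is constant and diagonal, so it commutes with all mass matrices. The rotation $\exp(-\Gamma_0t)$ removes it from every internal line and shifts the external momentum by $i\Gamma_\mu$. All insertions of $\Gamma_\mu$, together with the wave-function factor of the target, therefore sum to the Weinberg-Tomozawa term with the physical mass $M_a$.

**(ii) The $D^*$ occurs only inside the loop.** The tensor $S_{\mu\nu}$ vanishes when $u_\mu$ and $\nabla_\nu\psi$ are both parallel to $v$. A $D^*$ line outside the loop would have to end on such a vertex. Vertices that attach a $D^*$, two background fields and one $\xi$ to the external line also vanish, because $[u_\mu,Y]$ is parallel to $v$.

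Inside the loop, all momenta and all $D^*$ polarizations that are produced lie in the plane of $v$ and $l$. Every $\epsilon$ vertex is then zero, so the $D^*D^*\phi$ coupling drops out.

Consider the exchange of a $D^*$ of momentum $k$ between boson momenta $q_1$ and $q_2$. Including the $S^\dagger S$ contact term, it gives

$$\frac{2G^2}{f^2}\Big(\frac{k^2}{k^2-M_c^{*2}}-1\Big)\mathcal N=\frac{2\hat g_c^2}{f^2}\frac{\mathcal N}{k^2-M_c^{*2}},\qquad \mathcal N=k^2\,q_1\!\cdot q_2-(k\cdot q_1)(k\cdot q_2).\tag{8}$$

For $k=p-l$ one finds $\mathcal N=-\omega M_a\mathbf l^2$ when $(q_1,q_2)=(l,q)$, and $\mathcal N=-M_a^2\mathbf l^2$ when $q_1=q_2=l$.

**(iii) On boson lines the background only shifts masses.** Equation (6) has no term linear in $\bar\phi$. Its bilinear term changes the squared-mass matrix by $d_{RS}/f^2$, where

$$\sum_{R,S}d_{RS}\,\xi_R^\dagger\xi_S=m^2\big\langle[\lambda,\xi][\lambda,\xi]^\dagger\big\rangle-\langle\mathcal K\xi^2\rangle .\tag{9}$$

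Only two kinds of loop diagram remain. If the two background fields act at different points, the state between them is $\psi_b\xi_R$ with total momentum $p\pm q$. If they act at the same point, they give a tadpole or shift a parameter of the self-energy.

### C. Loop integrals and power counting restoration

Every integral has at most three distinct denominators $(l-W_nv)^2-m_n^2$. The pairs $(W_n,m_n)$ are $(0,m_R)$, $(W,M_b)$ and $(M_a,M_c^*)$, with $W=M_a+\omega$.

We close the $E$ contour in the lower half-plane, as in loop-tree duality [16]. The poles lie at $E=W_n+\varepsilon$, with $\varepsilon=(\mathbf l^2+m_n^2)^{1/2}$. Because all external momenta are collinear, $l^2$ and the other denominators are linear in $\varepsilon$ at each pole. Each residue is thus a rational function of $\varepsilon$, integrated with the measure $d^{d-1}l/[(2\pi)^{d-1}2\varepsilon]$. Double poles follow by differentiating with respect to a mass.

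Odd powers of $\varepsilon$ give scaleless integrals. Partial fractions then leave only the integrals of $1$, $\varepsilon^2$ and $1/(\varepsilon-w-i0)$, and the $w$ derivative of the last. After modified minimal subtraction, with $s=m_n^2$, these are

$$I=\frac{s}{16\pi^2}\ln\frac s{\mu^2},\qquad I_2=\frac{sI}4-\frac{s^2}{128\pi^2},$$

$$J(w)=\frac{w}{8\pi^2}\Big(1-\ln\frac s{\mu^2}\Big)-\frac{\sqrt{s-w^2}}{4\pi^2}\arccos\frac{-w}{\sqrt s},\tag{10}$$

where $J$ is continued with $w\to w+i0$. All diagrams, including the boxes, are therefore elementary.

The residue at the boson pole is the infrared part of Ref. [17]. Indeed, when the heavy propagators are expanded for soft $l$, their poles lie in the upper half-plane, so this residue is the whole soft contribution [18]. It is obtained from the replacements

$$l^2\to m_R^2,\qquad D_b\equiv(p+q-l)^2-M_b^2\to-2W(E-w),\qquad D_*\equiv(p-l)^2-M_c^{*2}\to-2M_a(E+\bar\Delta),$$

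$$w=\frac{W^2+m_R^2-M_b^2}{2W},\qquad \bar\Delta=\frac{M_c^{*2}-M_a^2-m_R^2}{2M_a}.\tag{11}$$

The heavy residues add up to the regular part. It has a Taylor expansion in the small quantities and can be absorbed in the low-energy constants [17]. The extended-on-mass-shell scheme [19], applied as in Ref. [7], keeps this part after removing its Taylor polynomial through the order considered. The two schemes thus agree through $\mathcal O(p^4)$. We display the infrared part below. The heavy residues follow from the same integrands and Eq. (10).

## III. Results and discussion

### A. Threshold amplitudes

The amplitude through $\mathcal O(p^4)$ is

$$\boxed{T(a,\lambda)=-\frac{M_am}{f_\phi^2}(1+\kappa m^2)[\lambda,\lambda^\dagger]_a+t_a+T_c^{(4)}+\mathcal B(\lambda,m)+\mathcal B(\lambda^\dagger,-m)+\mathcal M_a .}\tag{12}$$

Table I relates it to the eleven isospin channels. The loop terms $\mathcal B$ and $\mathcal M_a$ are derived below. The second-order tree term is

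$$f_\phi^2t_a=2h_0\langle\mathcal K\rangle+2h_1\mathcal K_a+2m^2(2h_{24}-h_{35}N_a),\tag{13}$$

with $h_{24}=h_2+M_a^2h_4$ and $h_{35}=h_3+2M_a^2h_5$. In this term $\chi$ must be related to the physical boson masses by the one-loop formulas of Ref. [14].

**Table I.** Channels. The last column gives the label used in Sec. III C.

| $(a,\lambda)$ | $T(a,\lambda)$ | $T(a,\lambda^\dagger)$ | label |
|---|---|---|---|
| $(1,E_{12})$ | $D\pi(\frac32)$ | $\frac13D\pi(\frac32)+\frac23D\pi(\frac12)$ | $\pi$ |
| $(1,E_{13})$ | $D\bar K(1)$ | $\frac12[DK(0)+DK(1)]$ | $u$ |
| $(3,E_{31})$ | $D_sK$ | $D_s\bar K$ | $s$ |
| $(2,E_{13})$ | $\frac12[D\bar K(0)+D\bar K(1)]$ | $DK(1)$ | $d$ |
| $(3,E_{12})$ | $D_s\pi$ | $D_s\pi$ | |
| $(1,\lambda_\eta)$, $(3,\lambda_\eta)$ | $D\eta$, $D_s\eta$ | $D\eta$, $D_s\eta$ | |

**Rescattering.** Define the flavor factors

$$x=(\lambda\lambda_R^\dagger)_{ba},\qquad y=(\lambda_R^\dagger\lambda)_{ba},\qquad z=\langle\lambda\lambda_R^\dagger\rangle\delta_{ab},$$

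which are listed in Table II. The terms of Eq. (5) linear in $\xi$, together with Eq. (8), give the vertex for $\psi_a\phi\to\psi_b\xi_R$:

$$\begin{aligned}
f^2A={}&-\tfrac12\omega(2M_a+\omega-E)(x-y)+4h_0m^2z+2h_1\zeta+2\omega E\,[2h_2z-h_3(x+y)]\\
&+2M_a\omega(2WE-E^2-l^2)\,[h_4z-h_5(x+y)]-2\hat g_c^2M_a\omega\,x\,\frac{E^2-l^2}{D_*}.
\end{aligned}\tag{14}$$

Here $\zeta=m^2(x+y)$ for pions and kaons, and $\zeta=\chi_bx+\chi_ay$ for the $\eta$. We add the tadpole from the square of $\frac i2[u_\mu,Y]$ in the kinetic term and obtain

$$\mathcal B(\lambda,\omega)=\sum_{b,R}\Big\{-\mathcal I_R\Big[\frac{A^2}{D_b}\Big]+\frac{m^2(x-y)^2}{4f^4}I_R\Big\}.\tag{15}$$

The square contains all the rescattering bubbles, triangles and boxes. It also contains products of two second-order vertices. These are $\mathcal O(p^5)$ and may be kept or dropped.

**Table II.** Intermediate states. For $\lambda=E_{ij}$, $k$ is the third flavor. The index $n$ runs over $\pi^0$ and $\eta$, and $c$ is the flavor of the exchanged $D^*$.

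| $\lambda$, target | $(b,\lambda_R^\dagger)$ | $x$ | $y$ | $z$ | $c$ |
|---|---|---|---|---|---|
| $E_{ij}$, $a=i$ | $(i,E_{ji})$ | 1 | 0 | 1 | $j$ |
| $E_{ij}$, $a=j$ | $(i,\lambda_n)$ | $\lambda_n^j$ | $\lambda_n^i$ | 0 | $j$ |
| | $(j,E_{ji})$ | 0 | 1 | 1 | |
| | $(k,E_{ki})$ | 0 | 1 | 0 | |
| $E_{ij}$, $a=k$ | $(i,E_{jk})$ | 1 | 0 | 0 | $j$ |
| | $(k,E_{ji})$ | 0 | 0 | 1 | |
| $\lambda_\eta$, any $a$ | $(b,E_{ba})$, $b\ne a$ | $\lambda_\eta^b$ | $\lambda_\eta^a$ | 0 | $b$ |
| | $(a,\lambda_n)$ | $\lambda_\eta^a\lambda_n^a$ | $\lambda_\eta^a\lambda_n^a$ | $\delta_{n\eta}$ | $a$ |

Under the replacements (11), the vertex takes the form

$$A=P(E)+\frac r{E+\bar\Delta},\qquad P=p_0+p_1E+p_2E^2,\qquad r=\frac{\hat g_c^2\,\omega x}{f^2}(\bar\Delta^2-m_R^2).$$

The polynomial $P$ consists of the contact terms of Eq. (14) plus $\hat g_c^2\omega x(E-\bar\Delta)/f^2$. Partial fractions give

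$$\begin{aligned}
-2W\,\mathcal I_R\Big[\frac{A^2}{D_b}\Big]={}&P(w)^2J(w)+\frac{P(w)^2-p_0^2}{w}I+p_2(2p_1+p_2w)I_2\\
&+2r\Big[p_2I+\frac{P(w)J(w)-P(-\bar\Delta)J(-\bar\Delta)}{w+\bar\Delta}\Big]\\
&+r^2\,\frac{J(w)-J(-\bar\Delta)-(w+\bar\Delta)J'(-\bar\Delta)}{(w+\bar\Delta)^2}.
\end{aligned}\tag{16}$$

The singularities at $w=0$ and $w=-\bar\Delta$ are removable.

**Self-energy terms.** Without the background, the inverse propagator of the target contains the one-loop term $+\Pi_a$, where

$$f^2\Pi_a=\sum_R\big[2h_0\langle\chi\lambda_R\lambda_R^\dagger\rangle I_R+F_0(m_R^2)\big]+\sum_{R,c}|(\lambda_R)_{ac}|^2F_c(m_R^2).\tag{17}$$

As functions of the squared loop mass $s$,

$$\begin{aligned}
F_0&=2h_2sI+2M_a^2h_4I_2,\\
F_c&=h_1(\chi_a+\chi_c)I-2h_3sI-4M_a^2h_5I_2+\sigma_c,\\
\sigma_c&=-2\hat g_c^2M_a^2\,\mathcal I[\mathbf l^2/D_*]\;\to\;\hat g_c^2M_a\big[(\bar\Delta^2-s)J(-\bar\Delta)-\bar\Delta I\big].
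\end{aligned}$$

The background changes four things in Eq. (17):

- The squared boson masses shift by $d_{RS}/f^2$.
- The explicit $\chi$ shifts by $-\mathcal K/f^2$.
- The pole position $M_a^2$ shifts by $-t_a$. This is the wave-function correction to $t_a$.
- The mass $M_c^{*2}$ shifts by $-\tilde t_c$, which is Eq. (13) with the constants $\tilde h_i$.

In the last shift we neglect the motion of the $D^*$ at its second-order vertex. Its energy then equals its mass and its polarization is orthogonal to $v$. This is the only recoil effect omitted, and it is $\mathcal O(p^5)$.

Including the rescaling of $u_\mu$ in Eq. (13), we find

$$\begin{aligned}
f^4\mathcal M_a={}&-c_\phi m^2(2h_{24}-h_{35}N_a)+\sum_Rd_{RR}\big[2h_0sI'+F_0'\big]_{s=m_R^2}\\
&+\sum_{R,S,c}d_{RS}(\lambda_R)_{ac}(\lambda_S^\dagger)_{ca}\frac{F_c(m_R^2)-F_c(m_S^2)}{m_R^2-m_S^2}\\
&-\sum_RI_R\Big[2h_0\langle\mathcal K\lambda_R\lambda_R^\dagger\rangle+h_1\sum_c|(\lambda_R)_{ac}|^2(\mathcal K_a+\mathcal K_c)\Big]\\
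&-f^2\sum_{R,c}|(\lambda_R)_{ac}|^2\Big(t_a\frac\partial{\partial M_a^2}+\tilde t_c\frac\partial{\partial M_c^{*2}}\Big)\sigma_c(m_R^2).
\end{aligned}\tag{18}$$

Primes denote $s$ derivatives, and the difference quotient is a derivative when $R=S$. The nonzero $d_{RS}$ follow from Eq. (9):

- For an external pion, $d_{\pi^0\pi^0}=m_\pi^2$ and $d_{\eta\eta}=-m_\pi^2/3$.
- For an external $E_{13}$ or $E_{31}$ kaon, $d_{\eta\eta}=2m_K^2/3$ and $d_{\pi^0\eta}=d_{\eta\pi^0}=m_K^2/\sqrt3$.
- For an external $\eta$, $d_{RR}=-m_\pi^2/3$ for each pion, $2m_K^2/3$ for each kaon, and $-(4m_\eta^2-m_\pi^2)/3$ for the $\eta$.

### B. Comparison with earlier results

**Static third order.** For $M\to\infty$ and $\Delta=0$, the third-order loop part of Eq. (12) becomes

$$\frac{T^{(3)}_L}M=\frac{m^2}{2f^4}\Big[\sum_\lambda(x-y)^2J(m)+\sum_{\lambda^\dagger}(x-y)^2J(-m)\Big]+\frac{\hat g^2}{8\pi f^4}\sum_{R,S}d_{RS}(\lambda_R\lambda_S^\dagger)_{aa}\frac{m_R^3-m_S^3}{m_R^2-m_S^2}.$$

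The first two sums run over the intermediate states for $\lambda$ and $\lambda^\dagger$. This reproduces all eleven loop amplitudes in Eqs. (14)–(24) of Ref. [6].

**Recoil.** Equation (15) gives ${\rm Im}\,T=\sum A(w)^2\sqrt{w^2-m_R^2}/(8\pi W)$, summed over open channels. The loops of Ref. [7] correspond to a common heavy mass of 1972.1 MeV, $h_3=\hat g^2$ and all other $h_i=0$. Substituting their inputs by hand gives the following values of ${\rm Im}\,T/M$, in fm.

| | $DK(1)$ | $D_s\bar K$ | $D\eta$ | $D_s\eta$ |
|---|---|---|---|---|
| Eq. (15) | 4.94 | 4.42 | 3.79 | 5.75 |
| Ref. [7], covariant | 4.9 | 4.4 | 3.8 | 5.8 |

**Fourth order.** The $h_0$ operator rescales $\chi$ in the mesonic Lagrangian. By the Feynman-Hellmann theorem, its contribution to $t_a+\mathcal M_a$ at $G=0$ must be $(4h_0/f_0^2)\,\chi\,\partial m^2/\partial\chi$. For pions, the loop corrections in Eqs. (13) and (18) are $4h_0m_\pi^2/f^4$ times

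$$(2I_\pi+I_K)-\tfrac12\big(3I_\pi+2I_K+\tfrac13I_\eta\big)+\tfrac12m_\pi^2I_\pi'-\tfrac16m_\eta^2I_\eta' .$$

This is exactly what follows from $m_\pi^2=\chi_1[1+(\frac12I_\pi-\frac16I_\eta)/f^2]$ [14].

Our pion amplitudes vanish as $m_\pi\to0$, as chiral symmetry requires. The fourth-order formulas of Ref. [10] retain $m_K^4$ terms in this limit, so we do not reproduce their polynomial parts. We have not made a term-by-term comparison with Refs. [11, 12].

### C. Low-energy theorems

Consider $T^-=\frac12[T(a,\lambda)-T(a,\lambda^\dagger)]$ for the four labeled rows of Table I. The terms $t_a$, $T_c^{(4)}$ and $\mathcal M_a$ are invariant under $\lambda\leftrightarrow\lambda^\dagger$ and cancel. The loop contribution is therefore

$$L=\mathcal B^o(\lambda)-\mathcal B^o(\lambda^\dagger),\qquad \mathcal B^o(\lambda)=\tfrac12[\mathcal B(\lambda,m)-\mathcal B(\lambda,-m)].$$

Put $C=x-y$, $\alpha=4(h_0+h_{24})$ and $\beta=2(h_1-h_{35})$. Expanding Eq. (15) through $\mathcal O(p^4)$ gives

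$$\frac{f^4}{m^2}\mathcal B=\sum_{b,R}\Big\{\frac{M_a^2C^2}{2W}J(w)-\omega C[\alpha z+\beta(x+y)]J(\omega)-\hat g^2Cx\,H(\omega)\Big\}+\dots,\tag{19}$$

$$H(\omega)=\frac{(\omega^2-m_R^2)J(\omega)-(\Delta^2-m_R^2)J(-\Delta)}{\omega+\Delta},\qquad w=\omega+M_a-M_b+\frac{m_R^2-m^2}{2M}+\dots$$

The terms omitted from Eq. (19) are tadpoles, which are even in $\omega$.

The even part of $J(\omega)$ is $-\rho_R/8\pi$, with $\rho_R=(m_R^2-m^2-i0)^{1/2}$. It vanishes for the elastic state, which is the only state with $z\neq0$. Hence $\alpha$ drops out of $\mathcal B^o$. With $J_R^o=J(m)+\rho_R/8\pi$, we obtain

$$\frac{f^4}{m^2}\mathcal B^o=\sum_{b,R}\big[C^2\,\Omega_R(M_a-M_b)+\beta(x^2-y^2)X_R-\hat g^2Cx\,Y_R\big],\tag{20}$$

where

$$\Omega_R(e)=\frac M2J_R^o+\frac m{16\pi}\Big(\frac32\rho_R+\frac{Me}{\rho_R}\Big),\qquad X_R=\frac{m\rho_R}{8\pi},$$

$$Y_R=\frac{m\rho_R^3/8\pi+\Delta\rho_R^2J_R^o+m(m_R^2-\Delta^2)J(-\Delta)}{m^2-\Delta^2}.\tag{21}$$

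For $m_R=m$ one has $w=\omega$ exactly, and then $\Omega_R=MJ_R^o/2$.

Let $\epsilon=M_{D_s}-M_D$. Inserting Table II gives

$$\begin{aligned}
f^4L_\pi/m_\pi^2&=-2\Omega_\pi-\Omega_K(-\epsilon)+\beta X_K,\\
f^4L_u/m_K^2&=-\Omega_K-\tfrac12\Omega_\pi(-\epsilon)-\tfrac32\Omega_\eta(-\epsilon)-\tfrac12\beta(X_\pi-X_\eta)-\hat g^2\big(Y_K-\tfrac12Y_\pi-\tfrac12Y_\eta\big),\\
f^4L_s/m_K^2&=-\tfrac32\Omega_\pi(\epsilon)-\tfrac32\Omega_\eta(\epsilon)+\tfrac12\beta(3X_\pi-X_\eta)-\hat g^2(Y_K-Y_\eta),\\
f^4L_d/m_K^2&=\Omega_K-\Omega_\pi(-\epsilon)-\beta X_\pi-\hat g^2(Y_K-Y_\pi).
\end{aligned}\tag{22}$$

The scale derivatives $\partial\Omega_R/\partial\ln\mu^2=Mm/16\pi^2$ and $\partial Y_R/\partial\ln\mu^2=-m\Delta/8\pi^2$ do not depend on $R$. Consequently $L_d$ is scale independent. The other three are renormalized by the single condition $d\kappa/d\ln\mu^2=-3/(16\pi^2f^2)$. This is a check on the calculation, because no crossing-odd counterterm exists at fourth order.

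Eliminating $\kappa$ from Eq. (12) gives three relations, valid through $\mathcal O(p^4)$:

$$\boxed{\begin{gathered}
T_d^-=L_d,\qquad\qquad \frac{T_u^--L_u}{M_D}=\frac{T_s^--L_s}{M_{D_s}},\\[4pt]
\frac1{m_\pi^2}\Big[1+\frac{f_\pi^2(T_\pi^--L_\pi)}{M_Dm_\pi}\Big]=\frac1{m_K^2}\Big[1+\frac{f_K^2(T_u^--L_u)}{M_Dm_K}\Big].
\end{gathered}}\tag{23}$$

The only second-order constant left is $\beta$. It is needed only at leading accuracy, and Eq. (13) expresses it through threshold amplitudes:

$$\beta=\frac{f_\pi^2}{m_\pi^2}\Big[\tfrac23T_{D\pi(3/2)}+\tfrac13T_{D\pi(1/2)}-T_{D_s\pi}\Big].$$

Equations (23) thus contain only observables.

**The relations are exhaustive.** At fixed masses, the constants in Eq. (4) shift the seven crossing-even amplitudes independently, and $\kappa$ shifts one odd combination. This leaves $11-7-1=3$ relations.

**They cannot be extended to fifth order.** Let $O$ be a third-order commutator. The operator $\langle\chi_+O\rangle$ shifts $T_d^-$, and $\{\chi_+,O\}$ separates $T_u^-$ from $T_s^-$. Adding two derivatives to $O$ separates pions from kaons. Each relation then acquires a free constant.

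**The $D^+K^\mp$ difference.** The first relation compares $D^+K^-$ with $D^+K^+$. In this case $\rho_\pi=-ik$ with $k=\sqrt{m_K^2-m_\pi^2}$, so $\beta$ and $\epsilon$ drop out of the real part:

$${\rm Re}\big[a(D^+K^-)-a(D^+K^+)\big]=\frac{m_K^2}{4\pi(M_D+m_K)f^4}\bigg\{\frac{M_D}{8\pi^2}\Big[k\ln\frac{m_K+k}{m_\pi}-m_K\ln\frac{m_K}{m_\pi}\Big]-\hat g^2\big(Y_K-{\rm Re}\,Y_\pi\big)\bigg\}.\tag{24}$$

The second term is the entire fourth-order correction. It is a $D^*$ recoil effect and is absent from the approximation of Ref. [10].

We take the inputs of Ref. [7]: $m_\pi=138.0$, $m_K=495.6$, $M_D=1867.2$, $\Delta=141.4$ and $f=f_K=112.7$, all in MeV. The first term in the braces is $6985~{\rm MeV}^2$, and $Y_K-{\rm Re}\,Y_\pi=-8713~{\rm MeV}^2$. Therefore

$${\rm Re}\big[a(D^+K^-)-a(D^+K^+)\big]=(0.071+0.030)~{\rm fm}\simeq0.10~{\rm fm}.\tag{25}$$

The tables of Ref. [7] give 0.075 fm for static mesons and 0.10 fm covariantly. Equation (24) explains this shift and shows that, for the physical $\Delta$, no other fourth-order term modifies it.

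**The pion channel.** Pion loops give no fourth-order term in $L_\pi$, in agreement with Ref. [13]. The kaon loop changes $T_\pi^-$ by the relative amount

$$\frac{m_\pi^2}{16\pi f_\pi^2M_D}\Big[\Big(\frac32-2\beta\Big)\rho_K-\frac{M_D\,\epsilon}{\rho_K}\Big]\simeq(0.8-2.3\beta)\%,$$

for $f_\pi=92.4$ MeV and $\epsilon=101.3$ MeV.

### D. Vector-meson targets

For $D^*\phi$ scattering, the static third order [20] and the covariant second order [21] are known. The theorems extend to this case at fourth order, with the $D^*$ width neglected.

Facts (i) and (iii) are unchanged. The single-boson background vertices again vanish for a target at rest, so only rescattering contributes to $T^-$. An $s$-wave $D^*\phi$ pair has $J^P=1^+$ and cannot turn into $D\xi$.

Let $\mathbf e$ and $\mathbf e'$ be the initial and intermediate polarizations. Spin-dependent contact terms contain $q\cdot e=0$ or $q\cdot e'=\mathcal O(p^2/M)$, and the polarization sum differs from unity by $\mathcal O(\mathbf l^2/M^2)$. Both effects enter at $\mathcal O(p^5)$. The contact part of Eq. (14) is thus simply multiplied by $\mathbf e\cdot\mathbf e'$.

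The exchanged meson is now a $D$ or a $D^*$. To the accuracy needed, the last term of Eq. (14) becomes

$$\omega x\Big[\hat g^2\,\frac{(\mathbf e\cdot\mathbf l)(\mathbf e'\cdot\mathbf l)}{E-\Delta}+\tilde g^2\,\frac{(\mathbf e\times\mathbf l)\cdot(\mathbf e'\times\mathbf l)}{E}\Big].$$

Here $\tilde g$ is the $D^*D^*\phi$ coupling, which equals $\hat g$ in the heavy-quark limit. Only the angular average of this term interferes with the leading vertex. Equations (22)–(24) therefore hold with the $D^*$ masses and constants, after the replacement

$$\hat g^2Y_R(\Delta)\to\tfrac13\hat g^2Y_R(-\Delta)+\tfrac23\tilde g^2Y_R(0).\tag{26}$$

For $\tilde g=\hat g$ this gives ${\rm Re}[a(D^{*+}K^-)-a(D^{*+}K^+)]=(0.072+0.032)$ fm.

### E. Range of validity

These results are statements about the chiral expansion. We have not fitted the constants, and we make no claim about convergence at the physical kaon mass.

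Higher orders can be large there. Replacing $f_K^4$ by $f_K^2f_\pi^2$, formally an $\mathcal O(p^5)$ change, raises Eq. (25) to 0.15 fm. The unitarized analysis of Ref. [3], with its strong $D\bar K(0)$ attraction, gives roughly 0.25 fm.

The second and third relations in Eq. (23) involve channels with nearby poles, such as the $D_{s0}^*(2317)$. They are best tested at lighter strange-quark masses. When $\rho_\eta^2$ is not large compared with $2m_K\epsilon$, the $L$'s should be taken from the unexpanded Eq. (16).

## IV. Summary

We have obtained the $D\phi$ threshold amplitudes through fourth order in closed form, with explicit $D^*$ mesons, physical mass splittings and unexpanded heavy propagators. The box diagrams are elementary, and the $D^*D^*\phi$ coupling does not contribute.

Although eight new contact terms appear at this order, three relations among the eleven scattering lengths survive. There are no others at fixed masses, and none survives at fifth order. One relation fixes the real part of the $D^+K^\mp$ difference through masses, a decay constant and the $D^*$ width. The same formulas apply to $B$ mesons, and with Eq. (26) the relations also hold for vector targets.
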